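\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\mca}{\mathcal A}
\newcommand{\mcf}{\mathcal F}
\newcommand{\mcp}{\mathcal P}
\newcommand{\mcr}{\mathcal R}
\newcommand{\cyc}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
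\newtheorem{exam}[thm]{Example}

\begin{document}
\title[Higher-order conservation laws for harmonic maps]{Higher-order conservation laws for harmonic maps and sigma models via holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the harmonic map equation from a surface into a real analytic Riemannian manifold of dimension at least three has a higher-order conservation law. A Wess--Zumino term is allowed. No symmetry of the target is assumed, and no restriction is placed on the order or the form of the conservation law.

Such a law exists if and only if either the holonomy group is not transitive on the unit sphere, or the curvature tensor is a covariant derivative, up to a term built from its Ricci contraction. A higher-order generalized symmetry exists under exactly the same condition, and if there is one of any order then there is one of order three.

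As a consequence, a compact or homogeneous, locally irreducible Einstein manifold has higher-order conservation laws only if it is locally symmetric. In particular there are none for K3 surfaces or for compact Calabi--Yau, $G_2$ and $\Spin(7)$ manifolds of full holonomy.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Many equations of surface geometry and of two-dimensional field theory are instances of
\begin{equation}\label{eq:PDE}
\nabla_y\,\phi_x=0 .
\end{equation}
Here $\phi$ maps a domain in the $(x,y)$--plane to a Riemannian manifold $N$ that carries a closed three-form $H$, and $\nabla$ is the metric connection whose torsion $T$ is given by $\la T(a,b),c\ra=H(a,b,c)$. When $H=0$ and $(x,y)=(z,\bar z)$, the solutions are the harmonic maps. When $x$ and $y$ are real, \eqref{eq:PDE} is the field equation of the sigma model with Wess--Zumino term $H$. For $N=S^2$ it reduces to the sinh-Gordon or the sine-Gordon equation.

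For special targets \eqref{eq:PDE} is an integrable system. This was shown for spheres by Pohlmeyer \cite{Po} and for symmetric spaces by Eichenherr and Forger \cite{EF}, and it underlies the loop group theory of harmonic maps \cite{Uh}. Non-symmetric examples begin with Cherednik's left-invariant metrics on $\SU(2)$ \cite{Ch} and now form large families \cite{Fa,Kl,Sf,CY}. Much less is known in the opposite direction. Mohammedi \cite{Mo} derived the conditions for a Lax pair of a prescribed shape to exist, and particular targets have been excluded by exhibiting chaotic reductions \cite{BP}. We know of no earlier criterion that is both necessary and sufficient for a general target.

Another approach is to ask directly for the conservation laws, that is, for the characteristic cohomology of Bryant and Griffiths \cite{BG}. For the scalar equation $u_{z\bar z}=-f(u)$, the potentials with higher symmetries were listed by \v Ziber and \v Sabat \cite{ZS}. Fox and Goertsches \cite{FG} and Fox \cite{Fox} computed the characteristic cohomology, and Fox and Wang \cite{FW} did the same for constant mean curvature surfaces in space forms. In all of these cases the conservation laws are generated by Jacobi fields that are defined on jet space, and so restrict to every solution. The article \cite{FG} ends by asking for such canonical Jacobi fields for harmonic map systems, and for a general theory of the systems that have higher-order conservation laws.

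In this article we decide for which targets higher-order conservation laws and canonical Jacobi fields exist. Let $N$ be simply connected and real analytic, of dimension $n\geq3$, and let $G$ be the holonomy group of $\nabla$, with Lie algebra $\g$. If $G$ is not transitive on the unit sphere, its invariant polynomials give such laws for a simple reason. If $G$ is transitive, we prove (Theorem \ref{thm:main}) that they exist if and only if the curvature of $\nabla$ can be written as
\begin{equation}\label{eq:curv}
R(a,b)=(\nabla_aB)(b)+R_0(Qa,b)
\end{equation}
for a $\g$--valued one-form $B$ and a field of endomorphisms $Q$. Here $R_0$ is the curvature tensor of the compact rank one symmetric space with holonomy $G$, and is zero if there is no such space. For $G=\SO(n)$ and $H=0$, the condition says that the projective Weyl tensor is a covariant derivative. So a question about functions of arbitrarily many derivatives of $\phi$ is equivalent to one linear first-order equation on $N$.

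Two consequences for harmonic maps follow. Among compact or homogeneous locally irreducible Einstein manifolds, the locally symmetric ones are the only targets with higher-order conservation laws (Corollary \ref{cor:Einstein}). And in each dimension, the targets with transitive holonomy that have such laws depend locally on finitely many constants (Corollary \ref{cor:finite}).

The proof adapts several known ideas. The Lie algebra generated by the $y$--derivative is the characteristic Lie algebra of Leznov, Smirnov and Shabat \cite{LSS}. Viewing symmetries as a commutant in a free theory follows Feigin and Frenkel \cite{FF}, and we compute the commutant with the symbolic method used by Sanders and Wang \cite{SW}. What is new is that the leading part of the characteristic Lie algebra is governed by the holonomy of an affine connection on $N$. The translations in this holonomy group are weak curvature tensors, objects that arose in Lorentzian geometry \cite{Le} and were computed by Galaev \cite{Ga}.

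The article is arranged as follows. Section \ref{sec:jets} describes the prolonged system and a weighted degree on it, and Section \ref{sec:CL} defines higher-order conservation laws. Section \ref{sec:curv} states the main theorem and interprets \eqref{eq:curv} in terms of holonomy. In Section \ref{sec:approx} we show that, when \eqref{eq:curv} fails, the leading term of a canonical Jacobi field solves a problem about curves in flat space. In Section \ref{sec:flat} we show that this problem has no solution. Section \ref{sec:exist} constructs a conservation law from \eqref{eq:curv} and completes the proof. Applications and examples are in Section \ref{sec:appl}, and Section \ref{sec:concl} lists what remains open.

\section{The system and its prolongation}\label{sec:jets}
Throughout, $N$ is connected and simply connected, $n\geq 3$, and the metric and $H$ are real analytic. Completeness is not assumed. Functions on jet space are germs of complex-valued analytic functions of finitely many coordinates. We may therefore complexify, treat $x$ and $y$ as independent, and handle the elliptic and hyperbolic cases together.

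Let $V=\R^n$, with orthonormal basis $\eps_i$. We use the same letters for real vector spaces and their complexifications, and extend $\la\,,\ra$ bilinearly. Let $P\to N$ be a holonomy bundle of $\nabla$. It is a principal bundle with connected structure group $G\subset\SO(n)$, and tensor fields are equivariant functions on it. For $a\in V$ let $E_a$ be the standard horizontal vector field, which acts on tensors as $\nabla_a$. The $E_a$ and their iterated brackets span $TP$, by the Ambrose--Singer theorem in its analytic form \cite[Ch.~II, \S\S8,\,10]{KN}.

We write $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$, which has values in $\g$. Since $dH=0$, the Bianchi identities take the form
\begin{gather}
\sum_{{\rm cyclic}\ a,b,c}\la R(w,a)b,c\ra=(\nabla_wH)(a,b,c),\label{eq:B1}\\
\sum_{{\rm cyclic}\ a,b,c}\big((\nabla_aR)(b,c)+R(T(a,b),c)\big)=0 .\label{eq:B2}
\end{gather}
To check \eqref{eq:B1}, substitute $\nabla_a=\nabla^{LC}_a+\frac12T(a,\cdot)$ into the curvature.

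The infinite prolongation of \eqref{eq:PDE}, pulled back to $P$, has coordinates
\[
x,\quad y,\quad p\in P,\quad v_j=\nabla_x^j\phi_x\in V,\quad w_j=\nabla_y^j\phi_y\in V\qquad(j\geq0).
\]
Put $v=v_0$ and $w=w_0$. The total derivatives $D_x$ and $D_y$ move $p$ along $E_v$ and $E_w$. They satisfy $D_xv_j=v_{j+1}$, $D_yw_j=w_{j+1}$ and
\begin{equation}\label{eq:structure}
\begin{aligned}
D_yv&=0,& D_yv_{j+1}&=D_xD_yv_j+R(w,v)v_j,\\
D_xw&=T(v,w),& D_xw_{j+1}&=D_yD_xw_j+R(v,w)w_j .
\end{aligned}
\end{equation}
By induction, $D_yv_j$ is linear in $w$, is polynomial in $v_0,\dots,v_{j-1}$, and involves no other $v_i$ or $w_i$. Similarly $D_xw_j$ involves no $v_i$ with $i\geq1$. On functions that do not depend on the $w_j$ we can write
\[
D_y=\partial_y+Z_w,
\]
where $Z_a$ is a vector field that depends linearly on $a\in V$ and projects to $E_a$.

The Hopf differential is $h\,dx^2$, with $h=\la v,v\ra$. The functions $h_j=D_x^jh$ are annihilated by $D_y$. Moving the base point slightly, we may assume $h\neq0$ and put
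\[
D_s=h^{-1/2}D_x,\qquad e=h^{-1/2}v,\qquad e_j=D_s^je .
\]
The $v_j$ can be replaced by the $h_j$ and the $e_j$. The $e_j$ are constrained only by $\la e,e\ra=1$ and its derivatives, so they form the jet of the unit tangent of a curve in $V$. Let $D=\sum_j e_{j+1}\,\partial/\partial e_j$ be the derivative along that curve.

\begin{defn}
Let $\mcr$ be the ring of functions that are polynomial in $e_1,e_2,\dots$, with coefficients analytic in $x,y,p,e$ and the $h_j$. It is graded by the {\bf weighted degree}, in which $e_j$ has degree $j$ and the coefficients have degree $0$.
\end{defn}

The ring $\mcr$ is preserved by $D_x$, $Z_a$ and $\partial/\partial v_j$. The operator $D$ raises the weighted degree by one and is injective in positive degree, while $D_s-D$ preserves the degree.

Let $\mca=\Hom(V,\g)$. For $F\in\mca$ define a vector field $Y_F$ in the variables $e_j$ by
\begin{equation}\label{eq:YF}
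Y_Fe_j=\sum_{i=1}^j\binom ji F(e_{i-1})\,e_{j-i}.
\end{equation}
Equivalently, $Y_Fe=0$ and $Y_Fe_{j+1}=DY_Fe_j+F(e)e_j$. It lowers the weighted degree by one. Comparing this recursion with \eqref{eq:structure} gives
\begin{equation}\label{eq:Za}
Z_a=E_a+Y_{R(a,\cdot)}+O(-2),
\end{equation}
where $O(-2)$ denotes a vector field in the variables $e_j$, with coefficients in $\mcr$, that lowers the weighted degree by at least two.

\section{Conservation laws and their generating functions}\label{sec:CL}
A {\bf conservation law} is the class, modulo exact forms, of a one-form $\rho\,dx+\sigma\,dy$ whose coefficients are $G$--invariant functions with $D_y\rho=D_x\sigma$. For a map $\phi$ that need not solve \eqref{eq:PDE}, integration by parts gives
\[
D_y\rho-D_x\sigma\equiv\la\psi,\nabla_y\phi_x\ra
\]
modulo the divergence of terms that vanish on solutions. The restriction of $\psi$ to the prolongation is the {\bf generating function}. It depends only on the conservation law and determines it locally. Because \eqref{eq:PDE} is an Euler--Lagrange equation, $\psi$ solves its linearization; see \cite[\S\S4.3,\,5.3]{Ol}. The linearization is
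\begin{equation}\label{eq:Jacobi}
D_y\chi=R(w,\psi)v,\qquad\text{where}\quad \chi=D_x\psi+T(\psi,v).
\end{equation}

\begin{defn}
A {\bf canonical Jacobi field}, or generalized symmetry, is an equivariant $V$--valued function $\psi$ on the prolongation that satisfies \eqref{eq:Jacobi}. It has {\bf higher order} if, in the coordinates $x,y,p,h_j,e_j,w_j$, it depends on some $e_j$ with $j\geq1$. A conservation law has higher order if its generating function does.
\end{defn}

This definition discards the Noether currents of Killing fields. It also discards the laws $f(x,h,h_1,\dots)\,dx$, which exist for every target and whose generating functions are multiples of $v$. It refers to the $x$--direction. The statements for the $y$--direction follow by exchanging $x$ with $y$ and $H$ with $-H$, so for harmonic maps the two directions behave alike.

\section{The curvature condition}\label{sec:curv}
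The connected subgroups of $\SO(n)$ that are transitive on the unit sphere fall into two lists \cite[Ch.~7]{Be}, in which $m,k\geq2$:
\[
\SO(n),\ \U(m),\ \Sp(k)\Sp(1),\ \Spin(9);\qquad \SU(m),\ \Sp(k),\ \Sp(k)\U(1),\ G_2,\ \Spin(7).
\]
Those in the first list are the holonomy groups of the compact rank one symmetric spaces. For them let $R_0$ be the curvature tensor of that space, scaled so that its Ricci endomorphism is the identity. For the second list put $R_0=0$.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item Equation \eqref{eq:PDE} has a higher-order conservation law near some jet.
\item Equation \eqref{eq:PDE} has a higher-order canonical Jacobi field near some jet.
\item Either $G$ is not transitive on the unit sphere, or there are tensor fields $B:P\to\Hom(V,\g)$ and $Q:P\to\operatorname{End}(V)$ that satisfy \eqref{eq:curv} on all of $N$.
\end{enumerate}
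When these hold, there is a higher-order conservation law whose density has order two and whose generating function has order three.
\end{thm}

The proof occupies Lemmas \ref{lem:holonomy}--\ref{lem:law} and is assembled at the end of Section \ref{sec:exist}. Until then $G$ is assumed to be transitive.

For $F\in\mca$ put
\[
\tr F=\sum_iF(\eps_i)\eps_i,\qquad \cyc F(a,b,c)=\sum_{\rm cyclic}\la F(a)b,c\ra .
\]
The space of {\bf weak curvature tensors} is $\mcp=\ker\cyc$. It contains the submodules
\[
\mcp_0=\{F\in\mcp:\tr F=0\},\qquad \mcp_1=\{R_0(a,\cdot):a\in V\}.
\]
We use the following result of Galaev \cite{Ga}.

\begin{prop}\label{prop:Galaev}
For the groups above, $\mcp=\mcp_0\oplus\mcp_1$. For $\Spin(9)$ the module $\mcp_0$ is zero. For $\SO(4)$ it is the sum of two inequivalent irreducible modules of dimension $8$, with values in the two ideals $\mathfrak{su}(2)$. In every other case it is irreducible over $\R$, of dimension greater than $n$.
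\end{prop}

The group $\Sp(k)\U(1)$ is not a Riemannian holonomy group. Its case follows from that of $\Sp(k)\Sp(1)$, because the values of a non-zero element of $\mcp_1$ project onto $\mathfrak{sp}(1)$.

Let $f$ denote the coordinate on $\mca$, and define vector fields on $P\times\mca$ by
\[
\hat E_a=E_a+R(a,\cdot)\,\partial_f .
\]

\begin{lem}\label{lem:holonomy}
There is a $G$--submodule $\mcf\subset\mcp$ with the following properties.
\begin{enumerate}
\item[(a)] For $F\in\mcf$, the constant vector field $F\partial_f$ is locally a linear combination of iterated brackets of the $\hat E_a$, with coefficients that are functions on $P$.
\item[(b)] If $\mcf\subset\mcp_1$, then \eqref{eq:curv} has a solution.
\end{enumerate}
\end{lem}
\begin{proof}
The space $P\times\mca$ is a principal bundle over $N$ with group $G\ltimes\mca$, and the $\hat E_a$ span the horizontal distribution of an analytic connection. Its holonomy group is connected, and its holonomy algebra projects onto $\g$. Let $\mcf$ be the intersection of this algebra with $\mca$. It is $G$--invariant and does not depend on the base point. By analyticity, the iterated brackets of the $\hat E_a$ span the tangent spaces of the holonomy subbundles. The brackets are invariant under translation in $f$, so (a) follows.

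By \eqref{eq:B1}, the function $\cyc f-H$ is annihilated by every $\hat E_a$. By (a) it is annihilated by $\mcf$, so $\mcf\subset\mcp$.

Suppose $\mcf\subset\mcp_1$. The holonomy algebra of the induced connection on $P\times(\mca/\mcp_1)$ is then the graph of a cocycle $\g\to\mca/\mcp_1$. We claim that $H^1(\g,\mca/\mcp_1)=0$. If $\g$ is semisimple, this is Whitehead's lemma. Otherwise $G$ contains $-1$, which acts by $-1$ on $\mca$, so the module has no invariant vectors and the claim again holds. Hence the holonomy group fixes a point of $\mca/\mcp_1$. The holonomy subbundle through that point is the graph of an equivariant function $B$ with $E_aB\equiv R(a,\cdot)$ modulo $\mcp_1$. Lifting $B$ to an invariant complement of $\mcp_1$ gives \eqref{eq:curv}.
\end{proof}

We now record what we need to know about $\mcf$ in the opposite case. Fix a real unit vector $e_*$, let $W=e_*^\perp$, and put
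\[
\mcf_*=\{F\in\mcf:F(e_*)=0\},\qquad S_F(c)=F(c)e_* .
\]
For $F\in\mcf_*$, the identity $\cyc F=0$ shows that $S_F$ is a symmetric endomorphism of $W$.

\begin{lem}\label{lem:algebra}
Suppose that $\mcf\not\subset\mcp_1$.
\begin{enumerate}
\item[(a)] The vectors $F(e_*)e_*$ with $F\in\mcf$ span $W$.
\item[(b)] The images of the $S_F$ with $F\in\mcf_*$ span $W$, and only scalars commute with all of these $S_F$.
\item[(c)] If $n=3$, then $\mcf$ contains $F^S(X)c=SX\times c$ for every trace-free symmetric $S$. If $n\geq4$, there is a subspace $U\subset V$ and an isometry $U\cong\Q$ taking $e_*$ to $1$, such that $\mcf$ contains
\[
F^S(X)c=(S\Im\pi X)\cdot\pi c
\]
for every trace-free symmetric endomorphism $S$ of $\Im\Q$. Here $\pi$ is the orthogonal projection onto $U$, and the dot is the quaternion product.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition \ref{prop:Galaev}, $G\neq\Spin(9)$ and $\mcf$ contains an irreducible summand of $\mcp_0$. If $n=3$, the $F^S$ make up $\mcp_0$. The vectors $Se_*\times e_*$ give (a). As $S$ runs through the operators with $Se_*=0$, $S_{F^S}$ runs through all trace-free symmetric operators on $W$, which gives (b).

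Let $n\geq4$. Each remaining group contains an $\SU(2)$ that acts on a subspace $U\cong\Q$ by left multiplication and acts trivially on $U^\perp$. The conjugates of its Lie algebra span an ideal $\g'$ that is still transitive on the sphere. For $\SO(4)$ we choose the $\SU(2)$ belonging to the summand in $\mcf$.

If $S=\operatorname{diag}(s_1,s_2,s_3)$, then $F^S$ is the two-form $\sum s_ix_i(dx_0\wedge dx_i+dx_j\wedge dx_k)$, with $(i,j,k)$ cyclic. Its exterior derivative $\cyc F^S$ and its trace are both multiples of $\tr S=0$. So $F^S\in\mcp_0$, and hence $F^S\in\mcf$. The same holds for every translate $gU$ with $g\in G$, and for every choice of the unit vector in it that is identified with $1$. This proves (c).

Consider any translate $U$ with $\pi e_*\neq0$, and put $U'=U\cap W=\mathfrak{su}(2)e_*$. These three-dimensional spaces span $\g'e_*=W$. Identifying $\pi e_*$ with a multiple of $i$, we see that the vectors $F^S(e_*)e_*$ span $U'$. This proves (a).

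Identifying $\pi e_*$ instead with a multiple of $1$, we have $F^S\in\mcf_*$, and $S_{F^S}$ runs through the trace-free symmetric operators supported on $U'$. Their images span $U'$. An operator $A$ that commutes with them is scalar on $U'$. This scalar is an eigenvalue of $A$ and depends continuously on the translate. The set of $g\in G$ with $gU\perp e_*$ is a submanifold of codimension four or is empty, so its complement is connected. Therefore $A$ is scalar on $W$.
\end{proof}

\section{The first approximation of a generating function}\label{sec:approx}
In this section and the next we assume that \eqref{eq:curv} has no solution, so that $\mcf\not\subset\mcp_1$.

The complexification of $G$ has a dense orbit on the complex unit sphere, and this orbit contains the real sphere. After moving the base point slightly and passing to a complex frame, we may assume that $e=e_*$ at the base point. Let $\eta_j$ be the $W$--component of $e_j$. The $\eta_j$ are free coordinates, and $\mcr$ consists of the polynomials in $\eta_1,\eta_2,\dots$. We call the jet $e=e_*$, $e_1=e_2=\dots=0$ the {\bf straight line}.

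\begin{lem}\label{lem:poly}
Let $u$ be a function on the prolongation.
\begin{enumerate}
\item[(a)] If $D_yu$ is a linear function of $w$ with coefficients in $\mcr$, then $u\in\mcr$.
\item[(b)] If $D_yu=0$, then $u$ is an element of $\mcr$ of weighted degree zero.
\end{enumerate}
\end{lem}
\begin{proof}
If $w_j$ were the last of the $w_i$ on which $u$ depends, then $D_yu$ would depend on $w_{j+1}$. So $u$ is independent of all $w_i$, and $Z_au\in\mcr$ for all $a$. Let $\mathfrak l$ be the span of the iterated brackets of the $Z_a$ over the functions on $P$. This is a Lie algebra. We have $Zu\in\mcr$ for all $Z\in\mathfrak l$, and in case (b) we have $Zu=0$.

For vector fields $\xi,\xi'$ on $P$ and functions $F,F':P\to\mca$,
\[
[\xi+Y_F+O(-2),\,\xi'+Y_{F'}+O(-2)]=[\xi,\xi']+Y_{\xi F'-\xi'F}+O(-2).
\]
This is the bracket of $\xi+F\partial_f$ and $\xi'+F'\partial_f$. By \eqref{eq:Za} and Lemma \ref{lem:holonomy}(a), $\mathfrak l$ contains an element $Y_F+O(-2)$ for each $F\in\mcf$.

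An iterated bracket $Z$ of $j$ such elements lowers the weighted degree by at least $j$. Its leading part $Y$ is the corresponding bracket of the $Y_F$. Thus $Z\eta_i=0$ for $i<j$, and $Z\eta_j=Y\eta_j$ is a function of $e$ alone. Let $C_j\subset W$ be the span of the values of these functions at $e_*$. We claim that $C_j=W$.

For $j=1$ this is Lemma \ref{lem:algebra}(a). Suppose $Ye_j=c$ at $e_*$, and let $F\in\mcf_*$. By \eqref{eq:YF}, $Y_F$ vanishes at the straight line. So does $Ye_i$ for $i\neq j$, by weighted degree. Evaluating at the straight line gives
\[
[Y_F,Y]e_{j+1}=-Y(Y_Fe_{j+1})=-F(c)e_*-(j+1)F(e_*)c=-S_Fc .
\]
The claim now follows by induction from Lemma \ref{lem:algebra}(b).

For these brackets $Z$ we have
\[
Zu=(Z\eta_j)\cdot\frac{\partial u}{\partial\eta_j}+\sum_{i>j}(Z\eta_i)\cdot\frac{\partial u}{\partial\eta_i},
\]
with coefficients in $\mcr$. Near $e_*$ the vectors $Z\eta_j$ span $W$. Descending induction on $j\geq1$ shows that $\partial u/\partial\eta_j$ lies in $\mcr$ in case (a), and vanishes in case (b).
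\end{proof}

\begin{lem}\label{lem:split}
Every canonical Jacobi field is a sum $\psi=\psi_++\psi_-$, where $\psi_+$ has components in $\mcr$ and $\psi_-$ is independent of all $v_j$.
\end{lem}
\begin{proof}
Let subscripts denote partial derivatives. For $j\geq1$, differentiating \eqref{eq:Jacobi} by $v_j$ gives
\begin{align*}
\chi_{v_j}&=\psi_{v_{j-1}}+D_x\psi_{v_j}+T(\psi_{v_j},v),\\
D_y\chi_{v_j}&=R(w,\psi_{v_j})v-\sum_{i>j}\chi_{v_i}\,(D_yv_i)_{v_j}.
\end{align*}
Suppose that $\psi_{v_i}\in\mcr$ for all $i\geq j$, as is true for large $j$. The first equation gives $\chi_{v_i}\in\mcr$ for $i>j$. The second equation and Lemma \ref{lem:poly} then give $\chi_{v_j}\in\mcr$, and the first gives $\psi_{v_{j-1}}\in\mcr$. Hence $\psi_{v_j}\in\mcr$ for all $j\geq0$. Define $\psi_-$ by freezing all the $v_j$ in $\psi$ at their values at the base point.
\end{proof}

\begin{lem}\label{lem:leading}
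If a higher-order canonical Jacobi field exists, then there is a non-zero $\g$--equivariant $V$--valued function $u(e,e_1,e_2,\dots)$, homogeneous of weighted degree $d\geq1$, such that
\begin{equation}\label{eq:flat}
\la Du,e\ra=0,\qquad Y_FDu=F(u)e\quad\text{for all }F\in\mcf .
\end{equation}
\end{lem}
\begin{proof}
Let $u$ be the part of $\psi_+$ of highest weighted degree $d$. We have $d\geq1$ because $\psi$ has higher order. The action of $\g$ preserves the weighted degree, so $u$ is equivariant. Write
\[
D_s\psi_++T(\psi_+,e)=Du+\chi_d+\cdots,
\]
where $\chi_d$ has degree $d$ and the omitted terms have lower degree.

The contribution of $\psi_-$ to \eqref{eq:Jacobi} involves no $v_j$ with $j\geq1$, so it does not affect positive weighted degrees. By \eqref{eq:Za}, the terms of \eqref{eq:Jacobi} that are linear in $w$ and have degrees $d+1$ and $d$ are
\[
E_aDu=0,\qquad E_a\chi_d+\ell(R(a,\cdot))=0,\qquad\text{where}\quad\ell(F)=Y_FDu-F(u)e .
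\]
The first equation gives $E_au=0$. So $u$ is independent of $p$, and therefore so is $\ell$. The second equation now says that the function $\chi_d+\ell(f)$ is annihilated by every $\hat E_a$. By Lemma \ref{lem:holonomy}(a), $\ell$ vanishes on $\mcf$.

Pairing \eqref{eq:Jacobi} with $v$ gives $D_y\la\chi,v\ra=0$. By Lemma \ref{lem:poly}(b), the part of $\la\chi,v\ra$ of degree $d+1$ vanishes, so $\la Du,e\ra=0$. Finally, fix values of $x$, $y$ and the $h_j$ for which $u\neq0$.
\end{proof}

\section{The flat problem}\label{sec:flat}
We read \eqref{eq:flat} as a statement about unit speed curves $X(s)$ in $V$, with $X'=e$. Under the variation $\delta e=F(X)e$ we have $\delta e_j=Y_Fe_j+F(X)e_j$. Since $u$ is equivariant, \eqref{eq:flat} becomes
\begin{equation}\label{eq:variation}
\delta(Du)=F(u)e+F(X)Du .
\end{equation}
In other words, $u$ is a symmetry of each of the equations $X_{st}=F(X)X_s$ with $F\in\mcf$.

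\begin{lem}\label{lem:vanishing}
There is no function $u$ as in Lemma \ref{lem:leading}.
\end{lem}
\begin{proof}
Let $\gamma$ be the $W$--component of $X$, so that $e=(1-\la\gamma',\gamma'\ra)^{1/2}e_*+\gamma'$. Let $u^W$ be the $W$--component of $u$. It is a power series in $\gamma',\gamma'',\dots$ with no constant term, since $d\geq1$. It is not zero: otherwise $\la Du,e\ra=0$ would give $Du=0$.

For $F\in\mcf_*$, the $W$--component of \eqref{eq:variation} says that $u^W$ is a symmetry of
\begin{equation}\label{eq:gamma}
\gamma_{st}=S_F\gamma+(F(\gamma)\gamma_s)^W+(\text{terms of degree}\geq3).
\end{equation}

\smallskip\noindent\emph{Step 1: the lowest term of $u^W$ is linear and scalar.}
Let the lowest term have degree $r$ in $\gamma$. Evaluate its polarization on $a_1\exp(k_1s),\dots,a_r\exp(k_rs)$, with $a_i\in W$. The result is $c(k)(a_1,\dots,a_r)\exp(Ks)$, where $K=\sum k_i$ and $c$ is polynomial in $k$.

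This term is a symmetry of $\gamma_{st}=S_F\gamma$. If $S_Fa_i=s_ia_i$, then the component $c^\lambda$ of $c(k)(a_1,\dots,a_r)$ in the $\lambda$--eigenspace of $S_F$ therefore satisfies
\[
\Big(K\sum_i\frac{s_i}{k_i}-\lambda\Big)c^\lambda=0 .
\]
If $r\geq2$ and $\lambda\neq0$, the first factor is a non-zero rational function. Indeed, it has a pole at $k_i=0$ when $s_i\neq0$, and it equals $-\lambda$ when all the $s_i$ vanish. Hence $S_F\,c=0$ for all $F\in\mcf_*$. By Lemma \ref{lem:algebra}(b) these symmetric operators have no common kernel, so $c=0$, a contradiction.

Thus $r=1$, and the lowest term is $A\gamma^{(d+1)}$, where $A$ commutes with every $S_F$. By Lemma \ref{lem:algebra}(b),
\[
u^W=\alpha\,\gamma^{(d+1)}+\cdots,\qquad \alpha\in\C\setminus\{0\}.
\]

\smallskip\noindent\emph{Step 2: the case $n=3$.}
Take $F=F^S$, with $Se_*=2e_*$ and $S=-1$ on $W$. To first order in $\gamma$ we have $X=se_*+\gamma$ and
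\[
F(X)e=2s\,e_*\times\gamma'-\gamma\times e_* .
\]
To first order, the left side of \eqref{eq:variation} has as its $W$--component $\alpha$ times the $(d+1)$st derivative of this expression. The right side is the same expression with $\gamma$ replaced by $\alpha\gamma^{(d+1)}$. Their difference is $2(d+1)\alpha\,e_*\times\gamma^{(d+1)}$, which is not zero. This is a contradiction.

\smallskip\noindent\emph{Step 3: the case $n\geq4$.}
Take $F=F^S$ from Lemma \ref{lem:algebra}(c), with $S=\operatorname{diag}(s_1,s_2,s_3)$ in the basis $\mathbf i,\mathbf j,\mathbf k$. Then $F\in\mcf_*$, and the quadratic term in \eqref{eq:gamma} is $S\pi\gamma\times\pi\gamma_s$. Put
\[
\gamma=t_1\,\mathbf i\exp(k_1s)+t_2\,\mathbf j\exp(k_2s),\qquad K=k_1+k_2,
\]
and let $c(k_1,k_2)$ be the coefficient of $t_1t_2\,\mathbf k\exp(Ks)$ in $u^W$. It does not depend on $S$. The corresponding coefficient of the symmetry condition is
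\[
\Big(K\Big(\frac{s_1}{k_1}+\frac{s_2}{k_2}\Big)-s_3\Big)c=\alpha\,\Delta\,(s_1k_2-s_2k_1),
\qquad \Delta=k_1^{d+1}+k_2^{d+1}-K^{d+1}.
\]
The choices $(s_1,s_2,s_3)=(1,0,-1)$ and $(0,1,-1)$ give
\[
(2k_1+k_2)\,c=\alpha\Delta k_1k_2,\qquad (k_1+2k_2)\,c=-\alpha\Delta k_1k_2 .
\]
Adding these gives $c=0$, and then $\alpha\Delta=0$. Since $d\geq1$ we have $\Delta\neq0$, a contradiction.
\end{proof}

\section{The existence of conservation laws}\label{sec:exist}
We now assume that \eqref{eq:curv} holds and construct a conservation law. Put
\[
\kappa=e_1-B(e)e,\qquad J=R_0(\cdot,e)e .
\]
Then $\kappa\perp e$. Since $D_ye=0$ and $D_ye_1=R(w,e)e$, equation \eqref{eq:curv} gives
\begin{equation}\label{eq:kappa}
D_y\kappa=JQw .
\end{equation}

Suppose that $R_0\neq0$. Then $J$ is symmetric, and it is invertible on $e^\perp$ because the model space has positive curvature. We normalize $B$ in two steps.

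First, subtract $R_0(\tr B,\cdot)$ from $B$ and adjust $Q$. This achieves $\tr B=0$, and then $Qw=\tr R(w,\cdot)$. We write $\Ric$ for the symmetric bilinear form with $\Ric(e,e)=\la Qe,e\ra$.

Second, by \eqref{eq:B1} and \eqref{eq:curv} the three-form $\cyc B-H$ is parallel. It vanishes unless $G=\SO(3)$, because the other groups in the first list fix no three-form. For $\SO(3)$, add to $B$ a constant multiple of the parallel trace-free tensor $a\mapsto a\times\cdot\,$. So we may assume that
\[
\tr B=0,\qquad \cyc B=H .
\]

Define a symmetric bilinear form $\Theta_w$, and an operator $\mathring R_0$ on symmetric bilinear forms, by
\[
\Theta_w(e,e)=\la(\nabla_eQ)w+QT(e,w),e\ra+\la Qw,B(e)e\ra,\qquad
(\mathring R_0\theta)(e,e)=\sum_i\theta(\eps_i,J\eps_i).
\]
In these formulas, and in the next lemma, $e$ is an arbitrary vector.

\begin{lem}\label{lem:exact}
There is a symmetric tensor field $\Lambda$ on $N$ such that $\Theta_w=\nabla_w\Lambda$ for all $w$.
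\end{lem}
\begin{proof}
For $F\in\mca$ put $S_F(c)=F(c)e$. The definition of $\cyc$ gives
\begin{equation}\label{eq:skew}
F(e)=S_F-S_F^t+(\cyc F)_e,\qquad\text{where}\quad\la(\cyc F)_ea,b\ra=\cyc F(e,a,b).
\end{equation}
In particular $B(e)-T_e=S_B-S_B^t$, where $T_e=T(e,\cdot)$. The expression
\[
q(F,F')=\tr\big((2S_F-S_F^t)S_{F'}\big)
\]
is symmetric in $F$ and $F'$, and is a quadratic form in $e$.

Regard both sides of \eqref{eq:curv} as one-forms in $a$, take the exterior covariant derivative, and apply \eqref{eq:B2}. With $C(u,w)=(\nabla_uQ)w-(\nabla_wQ)u+QT(u,w)$, the result is
\begin{multline}\label{eq:Ricci}
[R(w,u),B(e)]-B(R(w,u)e)\\
=(\nabla_eR)(u,w)+R(T(e,u),w)+R(u,T(e,w))+R_0(C(u,w),e).
\end{multline}
Put $u=\eps_i$, apply both sides to $e$, pair with $\eps_i$ and sum over $i$. Writing $F=R(w,\cdot)$, the left side becomes
\[
-\la B(e)e,Qw\ra-\tr(B(e)S_F)-\tr(S_BS_F),
\]
and the right side becomes
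\[
\la(\nabla_eQ)w,e\ra-\tr(T_eS_F)+\la QT(e,w),e\ra+\sum_i\la C(\eps_i,w),J\eps_i\ra .
\]
Therefore
\begin{equation}\label{eq:contracted}
\Theta_w(e,e)+\sum_i\la C(\eps_i,w),J\eps_i\ra+q(B,F)=0 .
\end{equation}

By \eqref{eq:curv}, $F=\nabla_wB+F_0$ with $F_0=R_0(a,\cdot)$ and $a=Qw$. Since $q$ is symmetric, $q(B,\nabla_wB)=\frac12\nabla_w\,q(B,B)$. Since $\cyc F_0=0$, equation \eqref{eq:skew} gives
\[
q(B,F_0)=\tr(S_{F_0}S_B)+\tr(F_0(e)S_B).
\]
To evaluate this, note that $R_0$ is invariant under $B_i=B(\eps_i)\in\g$. Hence
\[
JB_ia+R_0(a,B_ie)e+R_0(a,e)B_ie=B_iJa .
\]
Pair with $\eps_i$ and sum. The right side gives zero because $\tr B=0$, and the last two terms on the left give $q(B,F_0)$. Thus
\[
q(B,F_0)=\sum_i\la Qw,B(\eps_i)J\eps_i\ra .
\]
Adding the sum involving $C$ to this yields $(\mathring R_0\Theta_w-\mathring R_0\nabla_w\Ric)(e,e)$. So \eqref{eq:contracted} reads
\begin{equation}\label{eq:key}
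(1+\mathring R_0)\Theta_w=\nabla_w\big(\mathring R_0\Ric-\tfrac12q(B,B)\big).
\end{equation}

It remains to invert the parallel operator $1+\mathring R_0$. Let $\theta$ be a real symmetric form with eigenvalues $\theta_i$, and let $K_{ij}>0$ be the sectional curvatures of $R_0$ in an orthonormal eigenbasis. As $\sum_{i\neq j}K_{ij}=1$ for each $j$,
\[
\la(1+\mathring R_0)\theta,\theta\ra=\tfrac12\sum_{i\neq j}K_{ij}(\theta_i+\theta_j)^2 .
\]
For $n\geq3$ this vanishes only when $\theta=0$.
\end{proof}

\begin{lem}\label{lem:law}
If $R_0\neq0$, then
\begin{equation}\label{eq:law}
h^{1/2}\Big(\tfrac12\la J^{-1}\kappa,\kappa\ra+\Lambda(e,e)\Big)dx+\la Qw,e\ra\,dy
\end{equation}
is a higher-order conservation law. If $R_0=0$, then $\frac12h^{1/2}\la\kappa,\kappa\ra\,dx$ is one. In both cases the generating function has order three.
\end{lem}
\begin{proof}
Let $R_0\neq0$. The function $J$ depends only on $e$, so $D_yJ=0$. By \eqref{eq:kappa} and Lemma \ref{lem:exact},
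\[
D_y\Big(\tfrac12\la J^{-1}\kappa,\kappa\ra+\Lambda(e,e)\Big)=\la Qw,\kappa\ra+\Theta_w(e,e).
\]
Since $D_sw=T(e,w)$, the right side equals $D_s\la Qw,e\ra$. Hence \eqref{eq:law} is closed.

For an arbitrary map, put $\tau=\nabla_y\phi_x$ and let $\perp$ denote projection to $e^\perp$. The only term of $D_y\rho-D_x\sigma$ that contains a derivative of $\tau$ is $\la J^{-1}\kappa,D_x(h^{-1/2}\tau^\perp)\ra$. The other terms are linear in $\tau$, with coefficients of order at most two. So the generating function is $-J^{-1}e_2^\perp$ plus terms of order at most two.

If $R_0=0$, then $D_y\kappa=0$ by \eqref{eq:kappa}. The same computation applies with $J^{-1}$ replaced by the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Generating functions are canonical Jacobi fields, so (1) implies (2). If (3) fails, then $G$ is transitive and $\mcf\not\subset\mcp_1$ by Lemma \ref{lem:holonomy}. Lemmas \ref{lem:leading} and \ref{lem:vanishing} then show that (2) fails.

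Assume (3). If $G$ is transitive, Lemma \ref{lem:law} gives (1) and the last assertion of the theorem. If $G$ is not transitive, then neither is its closure, because irreducible connected subgroups of $\SO(n)$ are closed \cite[App.~5]{KN}. So there is a homogeneous $G$--invariant polynomial $I$ that is not constant on the sphere. We have $D_yI(v)=0$, and therefore $\frac12(D_xI(v))^2dx$ is a conservation law. Its generating function is $-D_x^2(I(v))\operatorname{grad}I(v)$. This depends on $e_2^\perp$, because $\operatorname{grad}I(v)$ is not everywhere proportional to $v$.
\end{proof}

\section{Einstein targets and examples}\label{sec:appl}
In this section $H=0$, so $\nabla$ is the Levi-Civita connection and $R(a,\cdot)\in\mcp$. By the theorem of Berger and Simons \cite[Ch.~10]{Be}, $G$ can fail to be transitive only when $N$ is locally reducible or locally symmetric. When $G$ is transitive, projecting onto $\mcp_0$ shows that \eqref{eq:curv} is equivalent to
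\begin{equation}\label{eq:tracefree}
\nabla_aB=R(a,\cdot)-R_0(\Ric a,\cdot),\qquad B:P\to\mcp_0 .
\end{equation}
A solution is unique, since $G$ fixes no non-zero element of $\mcp_0$.

\begin{cor}\label{cor:Einstein}
Let $M$ be a locally irreducible Einstein manifold of dimension at least three that is compact or homogeneous. The harmonic map equation into $M$ has a higher-order conservation law, or a higher-order generalized symmetry, if and only if $M$ is locally symmetric.
\end{cor}
\begin{proof}
Einstein metrics are analytic \cite[Ch.~5]{Be}, so Theorem \ref{thm:main} applies to the universal cover $N$. If $N$ is locally symmetric, then either $G$ is not transitive or $R$ is a multiple of $R_0$, and (3) holds.

Conversely, suppose that (3) holds. We may assume that $G$ is transitive. If $\lambda$ is the Einstein constant, then $\nabla B=R-\lambda R_0$. The curvature of an Einstein metric is divergence-free, so $\sum_i\nabla^2_{\eps_i,\eps_i}B=0$ and
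\[
\tfrac12\Delta|B|^2=|\nabla B|^2 .
\]
By uniqueness, $B$ is invariant under the isometries of $N$. So $|B|^2$ descends to $M$, and it is constant if $M$ is homogeneous. In both cases $\nabla B=0$. Hence $R=\lambda R_0$, which is parallel.
\end{proof}

A Ricci-flat symmetric space is flat. So the corollary excludes all compact locally irreducible Ricci-flat manifolds, without any knowledge of their metrics. It also excludes the compact, locally irreducible K\"ahler--Einstein and Sasaki--Einstein manifolds of dimension at least three that are not locally symmetric.

\begin{cor}\label{cor:finite}
Suppose that $G$ is transitive and that harmonic maps into $N$ have a higher-order conservation law. Then $N$ is determined up to local isometry by $G$ and the values of $R$ and $B$ at one point.
\end{cor}
\begin{proof}
Equation \eqref{eq:Ricci} expresses
\[
(\nabla_vR)(u,w)+R_0(C(u,w),v),\qquad C(u,w)=(\nabla_u\Ric)w-(\nabla_w\Ric)u,
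\]
bilinearly in $R$ and $B$. We claim that this expression, as a linear function of the tensor $\nabla R$, is injective. It is enough to show that $C=0$ when it vanishes. This is clear unless $G$ is $\SO(n)$ or $\U(m)$, because the other holonomy groups force the metric to be Einstein.

For $\SO(n)$ put $C_{uwb}=\la C(u,w),b\ra$. The pair symmetry of $\nabla_vR$ gives
\[
\la v,a\ra C_{uwb}-\la v,b\ra C_{uwa}=\la v,u\ra C_{abw}-\la v,w\ra C_{abu}.
\]
Taking the trace over $v$ and $a$, and using the cyclic identity for $C$, we obtain $(n-2)C=0$.

For $\U(m)$ put $A_{il\bar j}=\nabla_i\Ric_{l\bar j}$ in a unitary frame. Then $\nabla_kR_{i\bar jl\bar r}$ is a non-zero constant times $A_{il\bar j}\delta_{kr}+A_{ik\bar j}\delta_{lr}$. It is symmetric in $i$ and $k$, and taking $r=k\neq i$ gives $A=0$.

Thus $\nabla R$ is a universal function of $R$ and $B$, and so is $\nabla B$ by \eqref{eq:tracefree}. All covariant derivatives of $R$ at the point are therefore determined, and they determine an analytic metric.
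\end{proof}

The Einstein hypothesis in Corollary \ref{cor:Einstein} cannot be dropped. For a left-invariant metric on a Lie group, write $\nabla_ab=\Gamma(a)b$ on left-invariant fields. Then
\[
R(a,b)-(\nabla_a\Gamma)(b)=\Gamma(\Gamma(b)a).
\]
For $G=\SO(n)$, the tensor $R_0(a,b)$ is a multiple of $a\wedge b$, where $(a\wedge b)c=\la b,c\ra a-\la a,c\ra b$.

\begin{exam}
On a three-dimensional unimodular group, $\Gamma(a)c=\mu a\times c$ with $\mu$ symmetric \cite{Mi}. Then $\Gamma(\Gamma(b)a)=(\operatorname{adj}\mu)a\wedge b$, where $\operatorname{adj}\mu$ is the adjugate. Either $G$ is not transitive, or $G=\SO(3)$ and $B=\Gamma$ solves \eqref{eq:curv}. So every such metric has a higher-order conservation law, in agreement with \cite{Ch} for $\SU(2)$.
\end{exam}

\begin{exam}
Consider the metric $dr^2+\exp(2r)|d\xi|^2+\exp(-2r)|d\zeta|^2$, with $\xi\in\R^k$, $\zeta\in\R^l$ and $k,l\geq1$. It is left-invariant on a solvable group. Let $\nu=\partial_r$, and let $\epsilon$ act by $0$, $1$ and $-1$ on the three blocks. Then $\Gamma(a)=\epsilon a\wedge\nu$ and
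\[
\Gamma(\Gamma(b)a)=-\la a,\nu\ra\,\nu\wedge b .
\]
The curvature operator is diagonal with entries $\pm1$, and both signs occur. So $G=\SO(n)$ and the metric is not symmetric, while $B=\Gamma$ solves \eqref{eq:curv}. Thus there are irreducible non-symmetric targets with higher-order conservation laws in every dimension $n\geq3$.
\end{exam}

\section{Concluding remarks}\label{sec:concl}
Theorem \ref{thm:main} decides whether a higher-order conservation law exists, and shows that the question is settled at order three. It does not describe the whole characteristic cohomology when the answer is positive. We expect that \eqref{eq:curv} implies the existence of a Lax pair and of infinitely many conservation laws, but we have not proved this. It would also be desirable to list the solutions of \eqref{eq:curv} explicitly and to compare them with the models of \cite{Fa,Kl,Sf,CY}.

Two-dimensional targets are excluded for a definite reason. There $\mcp_0=0$, so \eqref{eq:curv} always holds, while the operator $1+\mathring R_0$ in \eqref{eq:key} annihilates the trace-free forms. The conclusion of Lemma \ref{lem:exact} then becomes a separate condition on the metric.

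Finally, compactness and homogeneity enter Corollary \ref{cor:Einstein} only through the Bochner argument. We do not know whether there is a locally irreducible Einstein metric, necessarily neither compact nor homogeneous, that satisfies \eqref{eq:tracefree} without being locally symmetric.

\end{document}
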